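\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsfonts,dsfont}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
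\newcommand{\I}{\mathds{1}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\Linf}{L^\infty}
\newcommand{\C}{\mathrm{C}}
\newcommand{\B}{\mathrm{B}}

\title{Relatively amenable coideals and idempotent states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\GG$ be a locally compact quantum group and $\sN\subset\Linf(\GG)$ a coideal whose codual is given by an idempotent state on $\hh\GG$. We prove that $\sN$ is amenable whenever it is relatively amenable. It follows that a coideal of a discrete quantum group is amenable if and only if it is relatively amenable and preserved by the scaling group. This answers, for all discrete quantum groups, a question of Kalantar, Kasprzak, Skalski and Vergnioux on relative amenability and coamenable quotients. The answer was previously known for unimodular and for exact discrete quantum groups. As applications, we show that the reduced $\C^*$-algebra of a discrete quantum group has a tracial state if and only if the cokernel of the Furstenberg boundary is unimodular, and that $\C^*$-simplicity forces the boundary action to be faithful. We also show that relatively amenable open or normal quantum subgroups of a locally compact quantum group are amenable.
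\end{abstract}

\maketitle

\section{Introduction}

A closed subgroup $H$ of a locally compact group $G$ is amenable exactly when there is a $G$-equivariant conditional expectation of $\Linf(G)$ onto $\Linf(G/H)$. Caprace and Monod \cite{CM} call $H$ relatively amenable if there is merely an equivariant unital positive map from $\Linf(G)$ to $\Linf(G/H)$. For open subgroups the two properties agree, because a transversal carries an $H$-invariant mean on $G$ to an invariant mean on $H$.

Both definitions make sense for a coideal $\sN\subset\Linf(\GG)$ of a locally compact quantum group. For discrete $\GG$ they were studied by Kalantar, Kasprzak, Skalski and Vergnioux \cite{KKSV}, who proved that they agree when $\sN$ is the quotient by a quantum subgroup of $\GG$. A second family of coideals consists of the algebras $\Linf(\hh\KK)$, where $\KK$ is a closed quantum subgroup of the compact dual $\hh\GG$. It is shown in \cite{KKSV} that $\Linf(\hh\KK)$ is relatively amenable if the quotient $\hh\GG/\KK$ is coamenable, and the converse is posed there as a question. The question matters for the following reason. The cokernel of the Furstenberg boundary of $\GG$ is the smallest relatively amenable member of this family, whereas it is coamenability that produces states and ideals of the reduced $\C^*$-algebra of $\GG$.

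Anderson-Sackaney \cite{AS1} placed the question in the wider setting of idempotent states on $\hh\GG$. Anderson-Sackaney and Khosravi \cite{AK} then proved that the coideal of an idempotent state is coamenable if and only if its codual is amenable. They could replace amenability by relative amenability when $\GG$ is unimodular or exact. The link between coamenability and equivariant injectivity was recently revisited by De Ro \cite[Corollary 6.6]{DR2}. As far as we know, the question of \cite{KKSV} has remained open without these two assumptions.

In this paper we remove both assumptions, and discreteness as well. We prove that, for every locally compact quantum group, a relatively amenable coideal whose codual comes from an idempotent state is amenable (Theorem \ref{main}). For discrete $\GG$ we deduce that an arbitrary coideal is amenable if and only if it is relatively amenable and preserved by the scaling group (Theorem \ref{discrete}). This settles the question of \cite{KKSV}.

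A general coideal offers neither a transversal nor a subgroup on which to place a mean, so we work with the codual $\dd\sN$ instead. Amenability of $\sN$ amounts to the existence of an equivariant conditional expectation onto $\dd\sN$ in its standard representation. We build this expectation from three maps. The first is a substitute for the transversal, and it exists for every coideal. The second is supplied by relative amenability. The third is the compression by the group-like projection of the idempotent state.

Several of our tools have predecessors. Amenability was expressed through equivariant expectations on $\B(L^2(\GG))$ in \cite{CN,SV}, and the conjugation in Lemma \ref{transversal} is modelled on Crann's work on covariant injectivity \cite{Cr}. Crossed products of equivariant maps and equivariant Morita equivalence are treated in \cite{DR1,DD}. We prove the forms of these results that we need.

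Section \ref{Prel} fixes notation and states the background results. Section \ref{tools} collects lifting and extension results for equivariant maps. In Section \ref{relam} we give a criterion for a relatively amenable coideal to be amenable, and we verify it for idempotent states. Section \ref{subgroups} deals with open and normal quantum subgroups. Section \ref{disc} is devoted to discrete quantum groups and the Furstenberg boundary.

\section{Preliminaries}\label{Prel}

We write ucp for unital completely positive. Neither ucp maps nor conditional expectations are assumed to be normal. Let $\theta:\sA\to\sA_1$ be a ucp map between von Neumann algebras and let $\sD$ be a von Neumann algebra. There is a unique ucp map $\theta\otimes\id:\sA\vtens\sD\to\sA_1\vtens\sD$ such that
\[
(\id\otimes\mu)\circ(\theta\otimes\id)=\theta\circ(\id\otimes\mu),\qquad\mu\in\sD_*
\]
(see \cite{Ha}). This construction respects compositions and commutes with normal ucp maps applied to the second leg. If $\theta$ is the identity on a von Neumann subalgebra $\sA_0$, then $\theta\otimes\id$ is the identity on $\sA_0\vtens\sD$. By the multiplicative domain theorem it is then a bimodule map over $\sA_0\vtens\sD$. The same conventions apply to $\id\otimes\theta$.

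Our reference for locally compact quantum groups is \cite{KV}. We put $\sM=\Linf(\GG)$ and $\hh\sM=\Linf(\hh\GG)$. Both algebras act standardly on $\cH=L^2(\GG)$, with modular conjugations $J$ and $\hh J$, and together they generate $\B(\cH)$. The unitary antipodes are $R(x)=\hh Jx^*\hh J$ and $\hh R(y)=Jy^*J$. The scaling groups of $\GG$ and $\hh\GG$ are implemented by the same unitaries. The left and right multiplicative unitaries
\[
W\in\sM\vtens\hh\sM,\qquad V\in\hh\sM'\vtens\sM,\qquad
\hh W\in\hh\sM\vtens\sM,\qquad\hh V\in\sM'\vtens\hh\sM
\]
implement the comultiplications:
\[
\Delta(x)=W^*(\I\otimes x)W=V(x\otimes\I)V^*,\qquad
\hh\Delta(y)=\hh W^*(\I\otimes y)\hh W=\hh V(y\otimes\I)\hh V^*.
\]
We have $(\id\otimes\Delta)(V)=V_{12}V_{13}$ and $(\id\otimes\hh\Delta)(\hh V)=\hh V_{12}\hh V_{13}$. Moreover
\begin{equation}\label{JV}
V=(\hh J\otimes\hh J)\hh W(\hh J\otimes\hh J),\qquad(\hh J\otimes J)\hh V(\hh J\otimes J)=\hh V^*.
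\end{equation}
An element $x\in\sM$ with $\Delta(x)=\I\otimes x$ is a scalar. The quantum group $\GG$ is \emph{amenable} if there is a state $m$ on $\sM$ with $(\id\otimes m)\Delta(x)=m(x)\I$ for all $x\in\sM$. In that case $m\circ R$ is invariant on the other side.

A \emph{right action} of $\hh\GG$ on a von Neumann algebra $\sA$ is an injective normal unital $*$-homomorphism $\alpha:\sA\to\sA\vtens\hh\sM$ with $(\alpha\otimes\id)\circ\alpha=(\id\otimes\hh\Delta)\circ\alpha$. A ucp map $\theta$ between two algebras with such actions is \emph{equivariant} if $\alpha_2\circ\theta=(\theta\otimes\id)\circ\alpha_1$. We call a von Neumann subalgebra $\sA_0\subset\sA$ with $\alpha(\sA_0)\subset\sA_0\vtens\hh\sM$ a \emph{retract} of $\sA$ if it is the range of an equivariant conditional expectation.

We shall use two normal injective $*$-homomorphisms defined on $\B(\cH)$:
\[
\delta(T)=V(T\otimes\I)V^*,\qquad\gamma(T)=\hh V(T\otimes\I)\hh V^*.
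\]
The map $\delta$ equals $\Delta$ on $\sM$ and sends $y\in\hh\sM$ to $y\otimes\I$. The map $\gamma$ is a right action of $\hh\GG$. It equals $\hh\Delta$ on $\hh\sM$, and its fixed point algebra is $\sM$. Checking separately on $\sM$ and on $\hh\sM$, we get
\begin{equation}\label{commute}
(\gamma\otimes\id)\circ\delta=\sigma_{23}\circ(\delta\otimes\id)\circ\gamma,
\end{equation}
where $\sigma_{23}$ flips the last two legs.

\begin{definition}
A von Neumann subalgebra $\sN\subset\sM$ is a \emph{left coideal} if $\Delta(\sN)\subset\sM\vtens\sN$. A left coideal $\sN$ is called
\begin{itemize}
\item \emph{relatively amenable} if there is a ucp map $\Phi:\sM\to\sN$ with
\begin{equation}\label{equiv}
\Delta\circ\Phi=(\id\otimes\Phi)\circ\Delta;
\end{equation}
\item \emph{amenable} if $\Phi$ can be chosen to be a conditional expectation onto $\sN$.
\end{itemize}
\end{definition}

Right coideals are defined symmetrically. The unitary antipode exchanges left and right coideals and preserves both properties, so the choice of side is immaterial. The \emph{codual} of a left coideal $\sN$ is
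\[
\dd\sN=\hh\sM\cap R(\sN)'.
\]
By \cite[Theorem 3.9]{KS}, the map $\sN\mapsto\dd\sN$ is a bijection between left coideals of $\sM$ and right coideals of $\hh\sM$, and $R(\sN)=\sM\cap\dd\sN'$. In particular $\sN$ is preserved by the scaling group if and only if $\dd\sN$ is. By \cite[Corollary 2.6]{KS}, the slices $(\id\otimes\mu)\hh\Delta(b)$ with $b\in\dd\sN$ and $\mu\in\hh\sM_*$ span a $\sigma$-weakly dense subspace of $\dd\sN$.

For a left coideal $\sN$ we put
\[
\sL=(\sN\cup\hh\sM)''.
\]
This is a copy of the crossed product of $\sN$ by $\GG$, and $\gamma$ restricts to an action on it.

\begin{lemma}\label{L}
We have $\sL=(\hh J\dd\sN\hh J)'=\{T\in\B(\cH):\delta(T)\in\B(\cH)\vtens\sN\}$ and $\sL\cap\sM=\sN$.
\end{lemma}

\begin{proof}
First, $\sL'=\sN'\cap\hh\sM'=\hh J\dd\sN\hh J$. Hence $\sL\cap\sM=\hh J(\dd\sN'\cap\sM)\hh J=\sN$. It is clear that $\delta(\sL)\subset\B(\cH)\vtens\sN$.

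Suppose that $\delta(T)\in\B(\cH)\vtens\sN$ and let $b\in\dd\sN$. Then $\delta(T)$ commutes with $\I\otimes\hh Jb\hh J$. By \eqref{JV}, $T\otimes\I$ commutes with
\[
V^*(\I\otimes\hh Jb\hh J)V=(\hh J\otimes\hh J)\hh\Delta(b)(\hh J\otimes\hh J).
\]
Slicing the second leg shows that $T$ commutes with $\hh J\dd\sN\hh J$.
\end{proof}

An \emph{idempotent state} on $\hh\GG$ is a state $\omega$ on the universal algebra $\C_0^u(\hh\GG)$ that equals its convolution square. Convolution by $\omega$ on the first leg defines a normal conditional expectation $E_\omega$ on $\hh\sM$. It preserves the left Haar weight $\hh\varphi$ and satisfies
\begin{equation}\label{Eomega}
\hh\Delta\circ E_\omega=(E_\omega\otimes\id)\circ\hh\Delta
\end{equation}
(see \cite{SaS}). The ranges of these expectations were described by Kasprzak and Khosravi. We state their result for right coideals.

\begin{theorem}[{\cite[Section 4]{KK}}]\label{KKthm}
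For a right coideal $\sQ\subset\hh\sM$ the following are equivalent:
\begin{itemize}
\item[(i)] $\sQ=E_\omega(\hh\sM)$ for an idempotent state $\omega$ on $\hh\GG$;
\item[(ii)] $\sQ$ is preserved by the scaling group and $\hh\varphi$ is semifinite on $\sQ$;
\item[(iii)] there is a normal $\hh\varphi$-preserving conditional expectation of $\hh\sM$ onto $\sQ$.
\end{itemize}
\end{theorem}

\begin{definition}\label{std}
A \emph{standard triple} for a right coideal $\sQ\subset\hh\sM$ is a triple $(\cK,J_\cK,U)$ with the following properties. The algebra $\sQ$ acts standardly on $\cK$ with modular conjugation $J_\cK$, and $U\in\B(\cK)\vtens\hh\sM$ is a unitary such that
\[
(\id\otimes\hh\Delta)(U)=U_{12}U_{13},\qquad U(b\otimes\I)U^*=\hh\Delta(b)\quad(b\in\sQ),\qquad
(J_\cK\otimes J)U(J_\cK\otimes J)=U^*.
\]
We let $\hh\GG$ act on $\B(\cK)$ by $T\mapsto U(T\otimes\I)U^*$.
\end{definition}

Every right coideal has a standard triple, given by Vaes' unitary implementation of the action $\hh\Delta|_\sQ$ \cite{Va}.

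\section{Lifting and extension results}\label{tools}

In this section $\GG$ is any locally compact quantum group and $\sN\subset\sM$ is any left coideal. We first translate amenability of $\sN$ into a property of $\sL$, and then into a property of $\dd\sN$. After that we prove two extension lemmas.

\begin{proposition}\label{lift}
Let $\Phi:\sM\to\sN$ be a ucp map satisfying \eqref{equiv}. There is a ucp map $\overline\Phi:\B(\cH)\to\sL$ with $\delta\circ\overline\Phi=(\id\otimes\Phi)\circ\delta$. It extends $\Phi$, is the identity on $\hh\sM$, and is equivariant for $\gamma$.
\end{proposition}

\begin{proof}
Let $T\in\B(\cH)$ and put $z=(\id\otimes\Phi)\delta(T)\in\B(\cH)\vtens\sN$. By \eqref{equiv},
\[
(\id\otimes\Delta)(z)=(\id\otimes\id\otimes\Phi)\bigl(V_{12}\delta(T)_{13}V_{12}^*\bigr)=V_{12}z_{13}V_{12}^*.
\]
It follows that $(\id\otimes\Delta)(V^*zV)=(V^*zV)_{13}$. Thus every slice $x=(\mu\otimes\id)(V^*zV)$ satisfies $\Delta(x)=\I\otimes x$ and is a scalar. Hence $z=\delta(S)$ for a unique $S\in\B(\cH)$, and $S\in\sL$ by Lemma \ref{L}. We put $\overline\Phi(T)=S$.

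This map is ucp. It extends $\Phi$ by \eqref{equiv}. It fixes each $y\in\hh\sM$, because $\delta(y)=y\otimes\I$. Using \eqref{commute} twice, we compute
\begin{align*}
\sigma_{23}(\delta\otimes\id)\gamma\overline\Phi
&=(\gamma\otimes\id)(\id\otimes\Phi)\delta
=(\id\otimes\id\otimes\Phi)(\gamma\otimes\id)\delta\\
&=\sigma_{23}(\id\otimes\Phi\otimes\id)(\delta\otimes\id)\gamma
=\sigma_{23}(\delta\otimes\id)(\overline\Phi\otimes\id)\gamma.
\end{align*}
Since $\delta\otimes\id$ is injective, $\overline\Phi$ is equivariant.
\end{proof}

\begin{proposition}\label{amenL}
The coideal $\sN$ is amenable if and only if $\sL$ is a retract of $\B(\cH)$.
\end{proposition}

\begin{proof}
Suppose that $\Phi$ is a conditional expectation onto $\sN$ satisfying \eqref{equiv}. For $T\in\sL$ we have $\delta(T)\in\B(\cH)\vtens\sN$, so $(\id\otimes\Phi)\delta(T)=\delta(T)$. Thus $\overline\Phi$ is an equivariant conditional expectation onto $\sL$.

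Conversely, let $E:\B(\cH)\to\sL$ be an equivariant conditional expectation. It preserves the fixed points of $\gamma$, so $E(\sM)\subset\sL\cap\sM=\sN$. Since $W\in\sM\vtens\sL$, for $x\in\sM$ we get
\[
(\id\otimes E)\Delta(x)=(\id\otimes E)\bigl(W^*(\I\otimes x)W\bigr)=W^*(\I\otimes E(x))W=\Delta(E(x)).
\]
Hence $E|_\sM$ shows that $\sN$ is amenable.
\end{proof}

\begin{lemma}\label{corner}
Let $\alpha$ be a right action of $\hh\GG$ on $\sA$, and let $\sD\subset\sA$ be a von Neumann subalgebra with $\alpha(\sD)\subset\sD\vtens\hh\sM$. Let $p\in\sD$ be a projection with $\alpha(p)=p\otimes\I$ and with central support $\I$ in $\sD$. Then $\sD$ is a retract of $\sA$ if and only if $p\sD p$ is a retract of $p\sA p$.
\end{lemma}

\begin{proof}
For the ``only if'' part, restrict the expectation to $p\sA p$.

Let $E_0:p\sA p\to p\sD p$ be an equivariant conditional expectation. Choose partial isometries $(v_i)_{i\in I}$ in $\sD$ such that $v_i^*v_i\le p$, $\sum_iv_iv_i^*=\I$, and one of them equals $p$. Let $v$ be the row $(v_i)_{i\in I}$. For $T\in\sA$ we have $v^*Tv\in\B(\ell^2(I))\vtens p\sA p$, and we put
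\[
E(T)=v\,(\id\otimes E_0)(v^*Tv)\,v^*.
\]
This is a conditional expectation onto $\sD$ which extends $E_0$.

Put $F_1=\alpha\circ E$ and $F_2=(E\otimes\id)\circ\alpha$. The map $E\otimes\id$ is a bimodule map over $\sD\vtens\hh\sM$, so $F_k(aTb)=\alpha(a)F_k(T)\alpha(b)$ for $a,b\in\sD$ and $k=1,2$. The two maps agree on $p\sA p$, because $E_0$ is equivariant. Therefore
\[
\alpha(v_i)^*F_1(T)\alpha(v_j)=F_1(v_i^*Tv_j)=F_2(v_i^*Tv_j)=\alpha(v_i)^*F_2(T)\alpha(v_j)
\]
for all $i,j\in I$. Since $\sum_i\alpha(v_iv_i^*)=\I$, we conclude that $F_1=F_2$.
\end{proof}

\begin{proposition}\label{morita}
Let $(\cK,J_\cK,U)$ be a standard triple for $\dd\sN$. Then $\sN$ is amenable if and only if $\dd\sN$ is a retract of $\B(\cK)$.
\end{proposition}

\begin{proof}
On $\cH\oplus\cK$ consider $\mathbf J=\hh J\oplus J_\cK$, $\mathbf U=\hh V\oplus U$, and the representation $\pi(b)=b\oplus b$ of $\dd\sN$. The formula $\alpha(T)=\mathbf U(T\otimes\I)\mathbf U^*$ defines a right action of $\hh\GG$ on $\B(\cH\oplus\cK)$. Put $\sD=(\mathbf J\pi(\dd\sN)\mathbf J)'$.

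We conjugate the identity $\mathbf U(\pi(b)\otimes\I)\mathbf U^*=(\pi\otimes\id)\hh\Delta(b)$ by $\mathbf J\otimes J$. By \eqref{JV} and Definition \ref{std} we obtain
\[
\mathbf U^*(\mathbf J\pi(b)\mathbf J\otimes\I)\mathbf U\in\mathbf J\pi(\dd\sN)\mathbf J\vtens\hh\sM.
\]
For $T\in\sD$ this operator commutes with $T\otimes\I$. So $\alpha(T)$ commutes with $\mathbf J\pi(b)\mathbf J\otimes\I$, and $\alpha(\sD)\subset\sD\vtens\hh\sM$.

The projections $p$ onto $\cH$ and $q$ onto $\cK$ belong to $\sD$ and are fixed by $\alpha$. Both have central support $\I$ in $\sD$, since $\dd\sN$ acts faithfully on each summand. We have $p\sD p=\sL$ by Lemma \ref{L}, and $q\sD q=(J_\cK\dd\sN J_\cK)'=\dd\sN$. Applying Lemma \ref{corner} to $p$ and to $q$, we see that $\sL$ is a retract of $\B(\cH)$ if and only if $\dd\sN$ is a retract of $\B(\cK)$. Proposition \ref{amenL} finishes the proof.
\end{proof}

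The next lemma replaces the transversal. It requires no amenability assumption.

\begin{lemma}\label{transversal}
Let $\alpha$ be a right action of $\hh\GG$ on $\sA$. Let $j:\dd\sN\to\sA$ be an injective normal unital $*$-homomorphism with $\alpha\circ j=(j\otimes\id)\circ\hh\Delta$. Then there is an equivariant ucp map $\Theta:\sA\to\B(\cH)$ with $\Theta(j(b))=b$ for all $b\in\dd\sN$.
\end{lemma}

\begin{proof}
By Arveson's extension theorem there is a ucp map $\psi:\sA\to\B(\cH)$ with $\psi(j(b))=b$. Fix a normal state $\nu$ on $\B(\cH)$ and define
\[
\Theta(a)=(\nu\otimes\id)\bigl(\hh W\,(\psi\otimes\id)(\alpha(a))\,\hh W^*\bigr).
\]
For $b\in\dd\sN$ we have $(\psi\otimes\id)\alpha(j(b))=\hh\Delta(b)=\hh W^*(\I\otimes b)\hh W$. Hence $\Theta(j(b))=b$.

Let $a\in\sA$, $\mu\in\hh\sM_*$ and $z=(\psi\otimes\id)\alpha(a)$. The second leg of $\hh W$ lies in $\sM$, and the second leg of $z$ lies in $\hh\sM$. Thus
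\[
(\id\otimes\gamma)(\hh Wz\hh W^*)=\hh W_{12}(\id\otimes\hh\Delta)(z)\hh W_{12}^*.
\]
The action identity for $\alpha$ gives
\[
(\id\otimes\id\otimes\mu)(\id\otimes\hh\Delta)(z)=(\psi\otimes\id)\alpha\bigl((\id\otimes\mu)\alpha(a)\bigr).
\]
Slicing the first of these formulas with $\nu\otimes\id\otimes\mu$ and using the second, we get $(\id\otimes\mu)\gamma(\Theta(a))=\Theta\bigl((\id\otimes\mu)\alpha(a)\bigr)$. So $\Theta$ is equivariant.
\end{proof}

To extend in the opposite direction we use an invariant mean.

\begin{lemma}\label{average}
Suppose that $\hh\GG$ is amenable, and let $(\cK,J_\cK,U)$ be a standard triple for $\dd\sN$. Then there is an equivariant ucp map $\Psi:\sL\to\B(\cK)$ with $\Psi(b)=b$ for all $b\in\dd\sN$.
\end{lemma}

\begin{proof}
Let $m$ be a state on $\hh\sM$ with $(m\otimes\id)\hh\Delta(y)=m(y)\I$ for all $y\in\hh\sM$. Let $\psi:\sL\to\B(\cK)$ be a ucp extension of the representation of $\dd\sN$ on $\cK$. For $T\in\sL$ put
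\[
z(T)=U^*(\psi\otimes\id)(\gamma(T))U,\qquad\Psi(T)=(\id\otimes m)(z(T)).
\]
For $b\in\dd\sN$ we have $z(b)=b\otimes\I$, so $\Psi(b)=b$.

Let $\mu\in\hh\sM_*$. The action identity for $\gamma$ and the equality $(\id\otimes\hh\Delta)(U)=U_{12}U_{13}$ give
\[
z\bigl((\id\otimes\mu)\gamma(T)\bigr)=(\id\otimes\id\otimes\mu)\bigl(U_{13}(\id\otimes\hh\Delta)(z(T))U_{13}^*\bigr).
\]
We apply $m$ to the second leg. The map $\id\otimes m\otimes\id$ is a bimodule map over the first and third legs, and by invariance it sends $(\id\otimes\hh\Delta)(z(T))$ to $\Psi(T)\otimes\I$. Hence
\[
\Psi\bigl((\id\otimes\mu)\gamma(T)\bigr)=(\id\otimes\mu)\bigl(U(\Psi(T)\otimes\I)U^*\bigr),
\]
which is the required equivariance.
\end{proof}

\section{Relative amenability and idempotent states on $\hh\GG$}\label{relam}

We now combine the preceding results. The first theorem isolates a condition on the inclusion $\dd\sN\subset\sL$ which turns relative amenability into amenability. The second shows that every idempotent state satisfies this condition.

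\begin{theorem}\label{criterion}
Let $\GG$ be a locally compact quantum group and $\sN\subset\Linf(\GG)$ a left coideal.
\begin{itemize}
\item[(i)] If $\sN$ is relatively amenable and $\dd\sN$ is a retract of $\sL$, then $\sN$ is amenable.
\item[(ii)] If $\hh\GG$ is amenable, then the converse holds as well.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a standard triple $(\cK,J_\cK,U)$ for $\dd\sN$.

(i) Let $\Phi:\sM\to\sN$ be a ucp map satisfying \eqref{equiv}, and let $C:\sL\to\dd\sN$ be an equivariant conditional expectation. Lemma \ref{transversal}, applied to $\sA=\B(\cK)$, and Proposition \ref{lift} give equivariant ucp maps
\[
\B(\cK)\xrightarrow{\ \Theta\ }\B(\cH)\xrightarrow{\ \overline\Phi\ }\sL\xrightarrow{\ C\ }\dd\sN.
\]
Each of them is the identity on $\dd\sN$. For $\overline\Phi$ this holds because $\dd\sN\subset\hh\sM$. The composition is therefore an equivariant conditional expectation of $\B(\cK)$ onto $\dd\sN$. By Proposition \ref{morita}, $\sN$ is amenable.

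(ii) An amenable coideal is relatively amenable. By Proposition \ref{morita} there is an equivariant conditional expectation of $\B(\cK)$ onto $\dd\sN$. Composing it with the map $\Psi$ of Lemma \ref{average}, we see that $\dd\sN$ is a retract of $\sL$.
\end{proof}

\begin{theorem}\label{main}
Let $\GG$ be a locally compact quantum group and $\omega$ an idempotent state on $\hh\GG$. Let $\sN\subset\Linf(\GG)$ be the left coideal with $\dd\sN=E_\omega(\hh\sM)$. Then $\sN$ is amenable if and only if it is relatively amenable.
\end{theorem}

\begin{proof}
By Theorem \ref{criterion} it is enough to show that $\dd\sN$ is a retract of $\sL$.

Let $\hh\Lambda$ be the GNS map of $\hh\varphi$. Let $P$ be the projection on $\cH$ given by $P\hh\Lambda(y)=\hh\Lambda(E_\omega(y))$. Since $E_\omega$ preserves $\hh\varphi$, the projection $P$ commutes with $\dd\sN$ and with $\hh J$. Moreover $\dd\sN$ acts faithfully and standardly on $P\cH$, with modular conjugation $\hh J|_{P\cH}$ (see the proof of \cite[Theorem IX.4.2]{Ta}). As $\sL=(\hh J\dd\sN\hh J)'$, it follows that $P\in\sL$ and $P\sL P=\dd\sN P$. Thus the formula
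\[
C(T)P=PTP,\qquad T\in\sL,
\]
defines a normal conditional expectation $C:\sL\to\dd\sN$.

We check that $P\in\sM$. For $\mu\in\hh\sM_*$ put $\lambda_\mu=(\mu\otimes\id)(\hh W^*)\in\sM$, so that $\lambda_\mu\hh\Lambda(y)=\hh\Lambda\bigl((\mu\otimes\id)\hh\Delta(y)\bigr)$. By \eqref{Eomega} we have $\lambda_\mu P=\lambda_{\mu\circ E_\omega}\in\sM$. The elements $\lambda_\mu$ are $\sigma$-weakly dense in $\sM$, so $P\in\sM$.

Consequently $\gamma(P)=P\otimes\I$. For $T\in\sL$ we get
\[
\gamma(C(T))(P\otimes\I)=\gamma(PTP)=(P\otimes\I)\gamma(T)(P\otimes\I)=(C\otimes\id)(\gamma(T))(P\otimes\I).
\]
Multiplication by $P\otimes\I$ is injective on $\dd\sN\vtens\hh\sM$. Hence $C$ is equivariant.
\end{proof}

Together with Theorem \ref{KKthm} this gives

\begin{corollary}\label{integrable}
Let $\sN\subset\Linf(\GG)$ be a left coideal preserved by the scaling group, and suppose that $\hh\varphi$ is semifinite on $\dd\sN$. If $\sN$ is relatively amenable, then it is amenable.
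\end{corollary}

\section{Open and normal quantum subgroups}\label{subgroups}

In this section we apply our results to quotients by quantum subgroups. A closed quantum subgroup $\HH\subset\GG$ is given by an inclusion $\Linf(\hh\HH)\subset\hh\sM$ which intertwines the comultiplications. Such an inclusion also intertwines the unitary antipodes and the scaling groups \cite{BV}. The quotient $\Linf(\GG/\HH)$ is the left coideal whose codual is $\Linf(\hh\HH)$.

The subgroup $\HH$ is \emph{normal} if $\Linf(\GG/\HH)$ is preserved by $R$ (see \cite{VV}). For \emph{open} quantum subgroups we refer to \cite{KKS}. We only need the fact that the Haar weights of $\hh\GG$ are semifinite on $\Linf(\hh\HH)$ when $\HH$ is open (see also \cite[Section 6]{KK}).

\begin{theorem}
Let $\HH$ be an open or a normal closed quantum subgroup of a locally compact quantum group $\GG$. The following are equivalent:
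\begin{itemize}
\item[(i)] $\HH$ is amenable;
\item[(ii)] $\Linf(\GG/\HH)$ is amenable;
\item[(iii)] $\Linf(\GG/\HH)$ is relatively amenable.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\sN=\Linf(\GG/\HH)$ and $\cK=L^2(\HH)$. The space $\cK$, the modular conjugation of $\Linf(\hh\HH)$ and the right multiplicative unitary of $\hh\HH$ form a standard triple for $\dd\sN=\Linf(\hh\HH)$. Indeed, the last condition of Definition \ref{std} follows from \eqref{JV} for $\HH$, because $\hh R$ restricts to the unitary antipode of $\hh\HH$.

By Proposition \ref{morita}, (ii) holds if and only if $\Linf(\hh\HH)$ is a retract of $\B(\cK)$. By Proposition \ref{amenL}, applied to the coideal $\CC\I\subset\Linf(\HH)$, this is equivalent to (i). Clearly (ii) implies (iii). If $\HH$ is open, then (iii) implies (ii) by Corollary \ref{integrable}.

Suppose that $\HH$ is normal and that $\Phi:\sM\to\sN$ is a ucp map satisfying \eqref{equiv}. Let $\Theta:\B(\cK)\to\B(\cH)$ be given by Lemma \ref{transversal}, and put $\theta=\overline\Phi\circ\Theta$. The map $\theta$ is equivariant, so it sends the fixed point algebra $\Linf(\HH)$ into $\sL\cap\sM=\sN$. It is the identity on $\Linf(\hh\HH)$, and this algebra commutes with $R(\sN)=\sN$. The left multiplicative unitary $W_\HH$ of $\HH$ belongs to $\Linf(\HH)\vtens\Linf(\hh\HH)$. Thus for $x\in\Linf(\HH)$
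\[
(\id\otimes\theta)\Delta_\HH(x)=W_\HH^*(\I\otimes\theta(x))W_\HH=\I\otimes\theta(x).
\]
Composing $\theta$ with any state on $\sN$ yields an invariant mean on $\Linf(\HH)$. So (iii) implies (i).
\end{proof}

\section{Discrete quantum groups and the Furstenberg boundary}\label{disc}

From now on $\GG$ is discrete. The Haar state of $\hh\GG$ is denoted by $h$. A state on $\C^u(\hh\GG)$ will be called \emph{reduced} if it factors through the reduced $\C^*$-algebra $\C_r(\hh\GG)$. An idempotent state is reduced exactly when its coideal is coamenable \cite{AS1}. Since $\Linf(\GG)$ is $\GG$-injective \cite{KKSV}, a coideal is $\GG$-injective exactly when it is amenable. The duality theorem of Anderson-Sackaney and Khosravi therefore reads as follows.

\begin{theorem}[\cite{AK}]\label{AKthm}
Let $\omega$ be an idempotent state on $\hh\GG$, and let $\sN$ be the left coideal with $\dd\sN=E_\omega(\hh\sM)$. Then $\sN$ is amenable if and only if $\omega$ is reduced.
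\end{theorem}

In the next theorem the new implication is (ii)$\implies$(i). The necessity of invariance under the scaling group is essentially known (see \cite[Proposition 5.8]{AK} and \cite[Corollary 6.6]{DR2}). We include its proof because it follows quickly from Theorem \ref{criterion}.

\begin{theorem}\label{discrete}
Let $\GG$ be a discrete quantum group and $\sN\subset\Linf(\GG)$ a left coideal. The following are equivalent:
\begin{itemize}
\item[(i)] $\sN$ is amenable;
\item[(ii)] $\sN$ is relatively amenable and preserved by the scaling group;
\item[(iii)] $\dd\sN=E_\omega(\hh\sM)$ for a reduced idempotent state $\omega$ on $\hh\GG$.
\end{itemize}
\end{theorem}

\begin{proof}
The Haar weight of $\hh\GG$ is finite, so (ii) implies (i) by Corollary \ref{integrable}.

Assume (i). The compact quantum group $\hh\GG$ is amenable, so Theorem \ref{criterion} gives an equivariant conditional expectation of $\sL$ onto $\dd\sN$. Let $E$ be its restriction to $\hh\sM$. Applying $\id\otimes h$ to $\hh\Delta\circ E=(E\otimes\id)\circ\hh\Delta$, we get $h\circ E=h$. In particular $E$ is normal. By Theorem \ref{KKthm}, $\dd\sN$ is preserved by the scaling group and equals $E_\omega(\hh\sM)$ for an idempotent state $\omega$. This proves (ii), and (iii) follows from Theorem \ref{AKthm}.

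Finally, (iii) implies (i) by Theorem \ref{AKthm}.
\end{proof}

\begin{example}
Invariance under the scaling group cannot be dropped from (ii). Let $\GG$ be the dual of $\mathrm{SU}_q(2)$ with $0<q<1$. It is amenable, so all of its coideals are relatively amenable. An embedded non-standard Podle\'s sphere \cite{Po} is a coideal of $\hh\sM$ that is not preserved by the scaling group. The corresponding coideal of $\sM$ is therefore not amenable.
\end{example}

Let $\KK$ be a closed quantum subgroup of $\hh\GG$, and let $\omega_\KK$ be the idempotent state given by the Haar state of $\KK$. The range of $E_{\omega_\KK}$ is the codual of $\Linf(\hh\KK)\subset\Linf(\GG)$. The quotient $\hh\GG/\KK$ is \emph{coamenable} in the sense of \cite{KKSV} if the restriction map descends to a $*$-homomorphism $\C_r(\hh\GG)\to\C_r(\KK)$. The GNS representation of $\omega_\KK$ has range $\C_r(\KK)$, so this happens exactly when $\omega_\KK$ is reduced. Theorems \ref{main} and \ref{AKthm} now answer the question of \cite{KKSV}.

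\begin{corollary}\label{answer}
Let $\GG$ be any discrete quantum group and $\KK$ a closed quantum subgroup of $\hh\GG$. Then $\Linf(\hh\KK)$ is relatively amenable if and only if $\hh\GG/\KK$ is coamenable.
\end{corollary}

It is proved in \cite{KKSV} that the cokernel of the action of $\GG$ on its Furstenberg boundary is the smallest relatively amenable algebra of the form $\Linf(\hh\KK)$. We denote it by $\Linf(\hh\KK_F)$. The action is \emph{faithful} if $\KK_F=\hh\GG$. Part (iii) below was obtained under additional assumptions in \cite{AS2}. For unimodular $\GG$, parts (ii) and (iv) are due to \cite{AK}.

\begin{corollary}
Let $\GG$ be a discrete quantum group.
\begin{itemize}
\item[(i)] For a closed quantum subgroup $\KK\subset\hh\GG$, the quotient $\hh\GG/\KK$ is coamenable if and only if $\KK_F\subset\KK$.
\item[(ii)] The action of $\GG$ on its Furstenberg boundary is faithful if and only if $h$ is the only reduced state of the form $\omega_\KK$.
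\item[(iii)] $\C_r(\hh\GG)$ has a tracial state if and only if $\KK_F$ is of Kac type.
\item[(iv)] If $\C_r(\hh\GG)$ is simple, then $\GG$ acts faithfully on its Furstenberg boundary.
\end{itemize}
\end{corollary}

\begin{proof}
A coideal containing a relatively amenable one is relatively amenable. So $\Linf(\hh\KK)$ is relatively amenable if and only if $\KK_F\subset\KK$. Now (i) follows from Corollary \ref{answer}, and (ii) follows from (i).

(iii) If $\KK_F$ is of Kac type, then $\omega_{\KK_F}$ is tracial, and it is reduced by (i). Conversely, let $\nu$ be a tracial state on $\C_r(\hh\GG)$. Any weak$^*$ cluster point $\omega$ of the Ces\`aro means of the convolution powers of $\nu$ is a reduced tracial idempotent state. The null space of $\omega$ is a two-sided ideal, so $\omega=\omega_\KK$ for a closed quantum subgroup $\KK$ (see \cite{SaS}). The Haar state of $\KK$ is a trace, so $\KK$ is of Kac type. By (i), $\KK_F\subset\KK$, and hence $\KK_F$ is of Kac type.

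(iv) By (i), restriction gives a unital $*$-homomorphism $\C_r(\hh\GG)\to\C_r(\KK_F)$, which is injective by simplicity. The restriction map between the underlying Hopf $*$-algebras is then bijective, and $\KK_F=\hh\GG$.
\end{proof}

\begin{remark}
Theorem \ref{discrete} describes the amenable coideals of a discrete quantum group completely. We do not know whether every relatively amenable coideal contains an amenable one. By Theorem \ref{discrete}, this asks whether the largest subcoideal preserved by the scaling group is still relatively amenable.
\end{remark}

\end{document}
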